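\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,graphicx,proof}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Set{\mathbf{Set}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\Dist{\mathbf{Dist}}
\newcommand\Psh{\mathbf{Psh}}
\newcommand\X{\mathscr{X}}
\newcommand\V{\mathscr{V}}
\newcommand\sub[1]{\mathscr{P}_{#1}}
\newcommand\op{{op}}
\newcommand\id{\mathrm{id}}
\newcommand\emb{\mathrm{emb}}
\newcommand\Der{\mathrm{Der}}
\newcommand\Nat{\mathrm{Nat}}
\newcommand\curry{\mathit{curry}}
\newcommand\eval{\mathit{eval}}
\newcommand\dni{\mathit{dni}}
\newcommand\push[1]{\mathbf{push}_{#1}}
\newcommand\pull[1]{\mathbf{pull}_{#1}}
\newcommand\dto{\nrightarrow}
\newcommand\refs{\sqsubset}
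\newcommand\seq[1]{\underset{#1}\Longrightarrow}
\newcommand\ImpR{\mathbin{\text{\reflectbox{$\multimap$}}}}
\newcommand\graph[1]{\langle #1\rangle}

\begin{document}
\title{A short reconstruction of Lawvere's presheaf hyperdoctrine\\ by labelled distributors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Melli\`es and Zeilberger recovered Lawvere's hyperdoctrine of presheaves from a monoidal closed bifibration over distributors. We give a short proof of their theorem by viewing a morphism of that bifibration as a distributor whose elements are labelled by arrows. The labels may be taken in any category, so half of the statements about quantifiers are formal duals of the other half. What remains is one colimit, one Yoneda argument and one transposition, with no calculus of ends and coends. The proof accounts for the bicategorical coherence, and applies to presheaves with values in any complete and cocomplete symmetric monoidal closed category.
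\end{abstract}

\section{Introduction}

\paragraph{A missing symmetry.}
Lawvere's presheaf hyperdoctrine \cite{L69,L70} attaches to a small category $A$ the cartesian closed category $[A^\op,\Set]$, and to a functor $F$ a string of adjoints
\[
\Sigma_F\quad\dashv\quad\sub F\quad\dashv\quad\Pi_F
\]
where $\sub F$ is restriction along $F$. Melli\`es and Zeilberger \cite{MZ} showed that all of this structure comes from a single monoidal closed bifibration. Their statement is symmetric: it has two quantifiers, two embeddings and two pullback squares. The usual calculations behind it are not. One quantifier is composition of distributors, whereas the other must be built as its right adjoint, and $\sub F$ must be recognized once as a coend and once as an end. The reason is that a presheaf is treated as a distributor out of $1$. This ties it to $\Set$, which is not self-dual.

\paragraph{The case of subsets.}
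The remedy is already visible for a relation $M$ between sets $A$ and $B$. The condition that $M$ carry $R\subseteq A$ into $S\subseteq B$ can be written in two ways:
\[
\big(M(a,b)\wedge Ra\big)\Rightarrow Sb
\qquad\text{or}\qquad
M(a,b)\Rightarrow (Ra\le Sb).
\]
The second makes sense for truth values in any poset. It is unchanged if we reverse both the relation and the order, an operation which exchanges the two quantifiers. When $M$ is the graph of a function $f$, it says that $Ra\le S(fa)$. Our proof follows these remarks, with each inequality replaced by an arrow.

\paragraph{The reconstruction theorem.}
We use the notation of \cite{MZ}. A distributor $M:A\dto B$ between small categories is a functor $B^\op\times A\to\Set$. Distributors form a symmetric monoidal closed bicategory $\Dist$, with tensor $A\times B$ and implication $A^\op\times B$. A functor $F:A\to B$ gives two distributors
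\[
F^\oplus(b,a)=B(b,Fa):A\dto B,\qquad F^\ominus(a,b)=B(Fa,b):B\dto A,
\]
and so two pseudofunctors $\emb^\oplus:\Cat\to\Dist$ and $\emb^\ominus:\Cat^\op\to\Dist$.

Consider the pairs $(A,R)$ with $R$ a contravariant presheaf on $A$, that is, a distributor $1\dto A$. There are three kinds of morphism $(A,R)\to(B,S)$:
\[
\begin{array}{lll}
\Dist_\bullet: & M:A\dto B & \text{with a transformation } M\circ R\Rightarrow S,\\
\Psh^\oplus: & F:A\to B & \text{with a transformation } R\Rightarrow \sub F S,\\
\Psh^\ominus: & F:B\to A & \text{with a transformation } \sub F R\Rightarrow S.
\end{array}
\]
Write $p$, $p^\oplus$, $p^\ominus$ for the projections to $\Dist$, $\Cat$, $\Cat^\op$. (The definition of $\Psh^\ominus$ in \cite{MZ} has a slip of variance; \S\ref{sec:comparison} treats the printed version too.) The following collects the results of \cite[\S2]{MZ} that make up the reconstruction.

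\begin{theorem}[Melli\`es--Zeilberger]\label{thm:main}\leavevmode
\begin{enumerate}
\item The projection $p:\Dist_\bullet\to\Dist$ is a bifibration, with
\[
(\exists_MR)b=\int^{a}M(b,a)\times Ra,\qquad(\forall_MS)a=\int_b\Set(M(b,a),Sb).
\]
\item The projections $p^\oplus$ and $p^\ominus$ are bifibrations, and are the pullbacks of $p$ along $\emb^\oplus$ and $\emb^\ominus$. The string $\Sigma_F\dashv\sub F\dashv\Pi_F$ is
\[
\exists_{F^\oplus}\quad\dashv\quad\forall_{F^\oplus}\;\cong\;\exists_{F^\ominus}\quad\dashv\quad\forall_{F^\ominus}.
\]
\item The projection $p$ is symmetric monoidal closed, with
\[
(R\otimes S)(a,b)=Ra\times Sb,\qquad(R\multimap S)(a,b)=\Set(Ra,Sb).
\]
\item For $\Delta:A\to A\times A$ and $!:A\to1$, the operations
\[
\exists_{\Delta^\ominus}(R\otimes S),\qquad\exists_{!^\ominus}1,\qquad\forall_{\curry(\Delta^\ominus)}(R\multimap S)
\]
give the cartesian closed structure of $[A^\op,\Set]$.
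\end{enumerate}
\end{theorem}

\paragraph{From inequalities to labels.}
A transformation $M\circ R\Rightarrow S$ amounts to labelling each $m\in M(b,a)$ by a function $Ra\to Sb$. If labels are allowed in an arbitrary category, then $\forall$ is dual to $\exists$ and $\ominus$ is dual to $\oplus$, so only one of each pair needs a proof. Implication is obtained by transposing each label. Coherence is inherited from $\Dist$, since a $2$-cell above it is just a $2$-cell of $\Dist$ that preserves labels. We assume neither the existence of Kan extensions nor that of presheaf exponentials; both come out of the proof.

\paragraph{Plan of the paper.}
We prove Theorem~\ref{thm:main} in \S\ref{sec:labels}. In \S\ref{sec:graph} the same point of view gives a direct proof of the formulas of \cite{MZ} which express quantifiers through graphs. In \S\ref{sec:comparison} we compare our statements with the original ones.

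\paragraph{Related works.}
The argument of \cite{MZ} is given in outline, through (co)end formulas and the analogy with subsets. The standard way to complete it uses B\'enabou's calculus \cite{Ben}: one constructs right adjoints to composition, evaluates the (co)ends attached to $F^\oplus$ and $F^\ominus$, and checks that the resulting isomorphisms respect composition in $F$. The tensor comes from a monoidal Grothendieck construction, as in \cite{MV}, and further end calculations identify the implications. These are the steps we shorten or avoid.

Our ingredients are known; the contribution is the proof assembled from them. A labelling is a weighted cocone in the usual sense \cite{Gar}, or equivalently a functor on the collage of $M$, see \cite{Joy}. The closest construction is the slice of a bicategory by an enriched category, studied by Fujii and Lack \cite{FL}, of which our $\Dist_\X$ is an instance. The two categories of diagrams in $\X$ are studied as fibred categories by Peschke and Tholen \cite{PT}, following Guitart. Rom\'an \cite{Rom} lifts the monoidal structure of $\Dist$ to pointed distributors in a similar componentwise way, and Blanco \cite{Bla} treats connectives and quantifiers as instances of one universal property. For the monoidal structure of $\Dist$ itself we follow Shulman \cite{Shu}.

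\section{The bifibration of labelled distributors}\label{sec:labels}

\paragraph{Labels.}
We picture $m\in M(b,a)$ as an arrow $b\to a$, and write $umv$ for the action of $u:a\to a'$ and $v:b'\to b$. The elements of $N\circ M$ are the symbols $m\star n$, with $m\in M(b,a)$ and $n\in N(c,b)$, subject to $mv\star n=m\star vn$. The identity distributor is the hom functor. The associators rebracket, and the unitors are the actions.

Fix any category $\X$. We write $R\refs A$ for a functor $R:A^\op\to\X$.

\begin{definition}\label{def:der}
Let $R\refs A$, $S\refs B$ and $M:A\dto B$. A \emph{derivation} $\alpha\in\Der_M(R,S)$ assigns to each $m\in M(b,a)$ a \emph{label} $\alpha(m):Ra\to Sb$, so that
\begin{equation}\label{eq:law}
\alpha(umv)=Sv\circ\alpha(m)\circ Ru.
\end{equation}
\end{definition}

The identity derivation is $u\mapsto Ru$, and derivations compose by
\[
(\beta\circ\alpha)(m\star n)=\beta(n)\circ\alpha(m),
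\]
which is well defined by \eqref{eq:law}. A $2$-cell $(M,\alpha)\Rightarrow(M',\alpha')$ is a $2$-cell $\theta:M\Rightarrow M'$ that \emph{preserves labels}: $\alpha'\theta=\alpha$. Such $2$-cells are closed under both compositions and under inverses. They include the associators, by associativity in $\X$, and the unitors, by \eqref{eq:law}. We obtain a bicategory $\Dist_\X$ with a strict projection $p_\X$ to $\Dist$. Two features of it are immediate:
\begin{itemize}
\item an equation between parallel $2$-cells holds in $\Dist_\X$ as soon as it holds in $\Dist$;
\item a derivation $\alpha'$ over $M'$ can be \emph{transported} along any $\theta:M\Rightarrow M'$, to the unique derivation $\alpha'\theta$ over $M$ for which $\theta$ preserves labels.
\end{itemize}
For $\X=\Set$, condition \eqref{eq:law} says exactly that $x\star m\mapsto\alpha(m)(x)$ is a well defined natural transformation $M\circ R\Rightarrow S$. This correspondence respects identities, composition and $2$-cells, so $p_\Set$ is $p$. We define $\Psh^\oplus_\X$ and $\Psh^\ominus_\X$ as in the introduction, using $\X$-valued presheaves.

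\paragraph{Duality.}
Let $M^*:B^\op\dto A^\op$ have the same elements as $M$, that is, $M^*(a,b)=M(b,a)$. Let $R^*\refs A^\op$ be $R$ viewed as a functor $A\to\X^\op$. Condition \eqref{eq:law} is the same for both sides of
\begin{equation}\label{eq:dual}
\Der_M(R,S)\text{ in }\X\quad=\quad\Der_{M^*}(S^*,R^*)\text{ in }\X^\op .
\end{equation}
With $m\star n\mapsto n\star m$ on composites, this identifies $\Dist_{\X^\op}$ with $\Dist_\X$, with $1$-cells reversed. In the same way $\Psh^\oplus_{\X^\op}$ is the opposite of $\Psh^\ominus_\X$, and $(F^\ominus)^*=(F^\op)^\oplus$. For $F:A\to B$ and $G:B\to C$, the duality also exchanges the compositors of the two embeddings, which are
\[
\begin{array}{ll}
G^\oplus\circ F^\oplus\cong(GF)^\oplus, & m\star n\mapsto Gm\circ n,\\[2pt]
F^\ominus\circ G^\ominus\cong(GF)^\ominus, & m\star n\mapsto m\circ Gn.
\end{array}
\]

\paragraph{One colimit.}
A derivation $\eta\in\Der_M(R,R')$ is \emph{opcartesian} if
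\[
\Der_N(R',T)\longrightarrow\Der_{N\circ M}(R,T),\qquad\beta\mapsto\beta\circ\eta
\]
is bijective for all $N$ and $T$. These bijections commute with transport along $2$-cells $N\Rightarrow N'$, so the universal property holds for $2$-cells as well. \emph{Cartesian} derivations are defined dually. As in \cite{MZ}, a bifibration is asked to have an opcartesian derivation $R\to\exists_MR$ and a cartesian derivation $\forall_MS\to S$ over each $M:A\dto B$, for all $R\refs A$ and $S\refs B$.

\begin{proposition}\label{prop:bifib}
If $\X$ is complete and cocomplete, then $p_\X$ is a bifibration.
\end{proposition}
\begin{proof}
For $b\in B$, let $R'b$ be the colimit of the objects $Ra$ indexed by all the elements $m\in M(b,a)$. That is, it carries the universal family of arrows $\eta(m):Ra\to R'b$ with $\eta(um)=\eta(m)\circ Ru$. Define $R'v$ by $R'v\circ\eta(m)=\eta(mv)$. Then $R'$ is a presheaf and $\eta$ is a derivation.

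Let $\gamma\in\Der_{N\circ M}(R,T)$. For fixed $n\in N(c,b)$, the family $m\mapsto\gamma(m\star n)$ is a cocone, so there is a unique arrow $\beta(n):R'b\to Tc$ with $\beta(n)\circ\eta(m)=\gamma(m\star n)$. These arrows satisfy \eqref{eq:law}, because for all $m$
\[
\beta(vnw)\circ\eta(m)=Tw\circ\gamma(mv\star n)=Tw\circ\beta(n)\circ R'v\circ\eta(m).
\]
So $\eta$ is opcartesian. Cartesian derivations are opcartesian derivations for $\X^\op$, by \eqref{eq:dual}.
\end{proof}

For $\X=\Set$, this colimit and the dual limit are by definition the coend and the end in Theorem~\ref{thm:main}(1).

\paragraph{One Yoneda argument.}
Let $e:\mathscr C\to\Dist$ be either of the two embeddings. The pullback of $p_\X$ along $e$ is an ordinary category. Its objects are the pairs $(A,R)$, and its morphisms are the pairs $(f,\alpha)$ with $f$ in $\mathscr C$ and $\alpha$ a derivation over $e(f)$. One composes derivations and then transports along the compositor of $e$. This is the pullback among bicategories and pseudofunctors: uniqueness of transport forces any cone to respect this composition and to send $2$-cells to identities. Since transport along a compositor is bijective, (op)cartesian derivations remain (op)cartesian in the pullback.

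\begin{proposition}\label{prop:yoneda}
For every category $\X$, the pullbacks of $p_\X$ along $\emb^\oplus$ and $\emb^\ominus$ are isomorphic to $\Psh^\oplus_\X$ over $\Cat$ and to $\Psh^\ominus_\X$ over $\Cat^\op$.
\end{proposition}
\begin{proof}
Given $\alpha\in\Der_{F^\oplus}(R,S)$, put $\varphi_a=\alpha(1_{Fa}):Ra\to SFa$. For $u:a\to a'$, the element $Fu$ of $F^\oplus$ is both $1_{Fa}$ acted on by $u$, and $1_{Fa'}$ acted on by $Fu$. Hence $\varphi_a\circ Ru=SFu\circ\varphi_{a'}$, and $\varphi$ is natural. By \eqref{eq:law},
\[
\alpha(m)=Sm\circ\varphi_a\qquad\text{for all }m:b\to Fa,
\]
and conversely this formula satisfies \eqref{eq:law} for any natural $\varphi$. Identities correspond to identities. If $\beta$ over $G^\oplus$ corresponds to $\psi$, then $\beta\circ\alpha$ corresponds to $\psi_{Fa}\circ\varphi_a$, since the compositor identifies $1_{GFa}$ with $1_{Fa}\star1_{GFa}$. This settles $\oplus$. The case of $\ominus$ is the case of $\oplus$ for $\X^\op$.
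\end{proof}

Taking $F=\id$ shows that the fibre over $A$ is $[A^\op,\X]$. When $\X$ is complete and cocomplete, Proposition~\ref{prop:bifib} therefore gives natural bijections
\begin{equation}\label{eq:adj}
\Nat(\exists_MR,S)\;\cong\;\Der_M(R,S)\;\cong\;\Nat(R,\forall_MS),
\end{equation}
while Proposition~\ref{prop:yoneda} gives, for $F:A\to B$,
\begin{equation}\label{eq:sub}
\Der_{F^\oplus}(R,S)\cong\Nat(R,\sub FS),\qquad\Der_{F^\ominus}(S,R)\cong\Nat(\sub FS,R).
\end{equation}
Comparing the two, $\forall_{F^\oplus}\cong\sub F\cong\exists_{F^\ominus}$ and $\exists_{F^\oplus}\dashv\sub F\dashv\forall_{F^\ominus}$. This proves Theorem~\ref{thm:main}(2).

\paragraph{One transposition.}
Now take labels in a symmetric monoidal closed category $(\V,\otimes,I,[-,-])$, and put
\[
(R\otimes S)(a,b)=Ra\otimes Sb,\qquad(R\multimap T)(a,c)=[Ra,Tc].
\]
The unit is $I\refs1$. The elements of $M\otimes N$ are pairs $(m,n)$, and we label them by $(\alpha\otimes\beta)(m,n)=\alpha(m)\otimes\beta(n)$.

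\begin{proposition}\label{prop:closed}
With these operations, $\Dist_\V$ is symmetric monoidal closed, and $p_\V$ preserves this structure.
\end{proposition}
\begin{proof}
The associativity, unit and symmetry $1$-cells of $\Dist$ and their inverses have the form $K^\oplus$, for $K$ a structural isomorphism of $(\Cat,\times)$. Label $K^\oplus$, using Proposition~\ref{prop:yoneda}, by the structural isomorphism $\kappa$ of $\V$ of the same shape. The structural $2$-cells of $\Dist$ are of three kinds, and each preserves labels.
\begin{itemize}
\item The constraints of $\otimes$ are $\id\otimes\id=\id$ and $(m\star n,m'\star n')\mapsto(m,m')\star(n,n')$. They preserve labels because $\otimes$ is a functor on $\V$.
\item The naturality cells of $K^\oplus$ are $m\star1\mapsto1\star m'$, where $m'$ is the rearrangement of the tuple $m$. (Every element of the source has this form, as $K$ is invertible.) They preserve labels because $\kappa$ is natural.
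\item The remaining cells fill the images under $\emb^\oplus$ of the pentagon, triangles, hexagons and inverse laws of $(\Cat,\times)$. They are made of compositors and of the identification $F^\oplus\otimes G^\oplus=(F\times G)^\oplus$. They preserve labels by Proposition~\ref{prop:yoneda}, because the same diagrams commute in $\V$.
\end{itemize}
All the axioms are equations between $2$-cells, so they are inherited from $\Dist$.

For closure, note that $M:A\times B\dto C$ and $\curry(M):B\dto A^\op\times C$ have the same elements. Transpose each label $\alpha(m):Ra\otimes Sb\to Tc$ to $\bar\alpha(m):Sb\to[Ra,Tc]$. The transpose of $Tw\circ\alpha(m)\circ(Ru\otimes Sv)$ is $[Ru,Tw]\circ\bar\alpha(m)\circ Sv$, so $\alpha$ satisfies \eqref{eq:law} exactly when $\bar\alpha$ does:
\begin{equation}\label{eq:curry}
\Der_M(R\otimes S,T)\;\cong\;\Der_{\curry(M)}(S,R\multimap T).
\end{equation}
This bijection acts label by label, so it gives an isomorphism of hom-categories over $\curry$. It is pseudonatural in $S$. Indeed, for $\lambda\in\Der_L(S',S)$, the constraint $l\star m\mapsto(1,l)\star m$ from $\curry(M)\circ L$ to $\curry(M\circ(\id\otimes L))$ preserves labels, since $\bar\alpha(m)\circ\lambda(l)$ is the transpose of $\alpha(m)\circ(1\otimes\lambda(l))$. Thus $R\multimap T$ is an internal hom lying over the internal hom $A^\op\times C$.
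\end{proof}

This proves Theorem~\ref{thm:main}(3). For (4), let $\V$ also be complete and cocomplete. Since $\exists_{F^\ominus}\cong\sub F$, the presheaf $\exists_{\Delta^\ominus}(R\otimes S)$ is the pointwise tensor $a\mapsto Ra\otimes Sa$, and $\exists_{!^\ominus}I$ is constant at $I$. The opcartesian derivations here label identity elements by identities, so the induced constraints are also the pointwise ones. Finally, \eqref{eq:adj}, \eqref{eq:curry} and \eqref{eq:sub} give, naturally in $Q$,
\[
\Nat\big(Q,\forall_{\curry(\Delta^\ominus)}(R\multimap S)\big)\;\cong\;\Der_{\Delta^\ominus}(R\otimes Q,S)\;\cong\;\Nat\big(\sub\Delta(R\otimes Q),S\big).
\]
For $\V=\Set$ this is the universal property of the exponential. The proof of Theorem~\ref{thm:main} is complete, and we have obtained a little more:

\begin{theorem}\label{thm:V}
Theorem~\ref{thm:main} holds for presheaves with values in any complete and cocomplete symmetric monoidal closed category $\V$, with copowers and powers in \textup{(1)}, the tensor and internal hom of $\V$ in \textup{(3)}, and the pointwise monoidal closed structure in \textup{(4)}.
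\end{theorem}

\section{The graph of a morphism}\label{sec:graph}

Consider now any functor $\mathscr E\to\mathscr B$ which is a bifibration and preserves a given monoidal closed structure. We write $R\seq fS$ for the set of morphisms $R\to S$ over $f:A\to B$. The \emph{graph} of $f$ is $\graph f=\push{\curry(f)}I$, an object over $A\multimap B$. Let $\eval:A\otimes(A\multimap B)\to B$ be evaluation, and let $\dni:A\to B\ImpR(A\multimap B)$ be its right currying. The next result is Theorem~3.1 of \cite{MZ}, where it is deduced from distributivity laws \cite{MZI}. Both formulas can instead be read off one chain of bijections.

\begin{theorem}[Melli\`es--Zeilberger]
For $R$ over $A$ and $S$ over $B$ there are vertical isomorphisms
\[
\push fR\cong\push{\eval}(R\otimes\graph f),\qquad\pull fS\cong\pull{\dni}(S\ImpR\graph f).
\]
\end{theorem}
\begin{proof}
Currying, the definition of $\graph f$, uncurrying and right currying give in turn the bijections
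\[
\infer={R\seq{\dni}S\ImpR\graph f}{
\infer={R\otimes\graph f\seq{\eval}S}{
\infer={\graph f\seq{\id}R\multimap S}{
\infer={I\seq{\curry(f)}R\multimap S}{R\seq fS}}}}
\]
which are natural for vertical morphisms in $R$ and in $S$. As functors of $S$, the first and fourth lines are represented by the two pushforwards. As functors of $R$, the first and fifth lines are represented by the two pullbacks. Representing objects are unique up to isomorphism.
\end{proof}

The same chain applies to $p$, with transport along invertible $2$-cells in place of equations in the base. There $\graph M$ has the same elements as $M$, so $\graph{\id_A}$ is the hom presheaf, and the middle line of the chain is Definition~\ref{def:der}.

\section{Comparison with the original statements}\label{sec:comparison}

\paragraph{Subsets.}
Take $\V=\{0\le1\}$ and discrete base categories. A derivation over $M$ exists, and is then unique, exactly when $Ra\le Sb$ whenever $M(b,a)$ is nonempty. It thus depends only on the support of $M$, which is an arbitrary relation. Taking supports commutes with composition, tensor, currying and both embeddings. So Theorem~\ref{thm:V} also gives Theorems~1.1--1.3 of \cite{MZ}, on the subset hyperdoctrine.

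\paragraph{Variance.}
In \cite[\S2]{MZ} the objects of $\Psh^\ominus$ are said to be covariant presheaves. Contravariant ones must be meant, as in the formula for $\Pi_F$ given there. Indeed the pullback has fibre $[A^\op,\Set]$, which need not be equivalent to $[A,\Set]$. For $A=(\cdot\to\cdot\leftarrow\cdot)$ the terminal object of $[A^\op,\Set]$ is representable, hence projective, whereas in $[A,\Set]$ the epimorphism from $\{0\}\to\{0,1\}\leftarrow\{1\}$ to the terminal object has no section. The covariant version is isomorphic to ours by $A\mapsto A^\op$. By Proposition~\ref{prop:yoneda}, it is the pullback of $p$ along $F\mapsto(F^\op)^\ominus$.

\paragraph{Bicategories.}
In \cite{MZ}, $\Dist$ and $\Dist_\bullet$ are informally handled as categories. We have kept their $2$-cells because identifying isomorphic $1$-cells would spoil Theorem~\ref{thm:main}(2). If $A$ is the group of order two, the two automorphisms of the regular presheaf differ by an automorphism of the distributor $\id_A$, and they would become equal.

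\end{document}
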